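\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16cm,top=2cm,bottom=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ddbar}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\sH}{\mathsf H}
\newcommand{\dd}{\mathrm d}

\title{Toeplitz operators on CR manifolds and the closed range property}
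\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact CR manifold of any codimension whose Levi form is non-degenerate in every characteristic direction. Without any closed range assumption, we prove the commutator formula and construct a star product for Toeplitz operators on lower energy $(0,q)$ forms, with matrix symbols of any order. We then show that the commutator formula holds for the Szeg\H{o} projector itself if and only if the Kohn Laplacian has closed range or the projector is smoothing. For every $m\geq0$ we give a CR manifold of signature $(m,m+1)$ on which neither alternative holds.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $(X,T^{1,0}X)$ be a compact connected CR manifold of CR dimension $n\geq1$, and let $S^{(q)}$ be the Szeg\H{o} projector onto the kernel of the Kohn Laplacian $\Box^q_b$. For $q=0$ and $X$ strongly pseudoconvex and embeddable, Boutet de Monvel and Guillemin \cite{BG} showed that the operators $S^{(0)}PS^{(0)}$, with $P$ pseudodifferential, form an algebra whose commutators are governed by the Poisson bracket of the characteristic cone. Galasso and Hsiao \cite{GH}, building on \cite{Hs}, studied commutators and star products in mixed signature. They assume that $X$ is of hypersurface type, that $\Box^q_b$ has closed range, and that $P$ is classical, of non-positive integer order, with scalar principal symbol.

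Without closed range, it is natural to replace $S^{(q)}$ by a lower energy spectral projector. In hypersurface type, Hsiao and Marinescu \cite{HM} described its kernel, and Shen \cite{Sh} obtained parametrices and spectral asymptotics for the corresponding Toeplitz operators with matrix symbols. In higher codimension, Hsiao and Yang \cite{HY} recently found scaling limits of Szeg\H{o} kernels for powers of a line bundle. Here we develop the full Toeplitz calculus in any codimension and determine exactly when it is valid for $S^{(q)}$.

We turn to the statements; the notation is explained in Section~\ref{s:prelim}. The codimension of $X$ is any positive integer. Let $\Sigma\subset T^*X\setminus0$ be the set of non-zero real covectors that annihilate $T^{1,0}X$. The Levi form at $\rho=(x,\xi)\in\Sigma$ is $\mathcal L_\rho(Z,\ol W)=\frac i2\langle\xi,[Z,\ol W]\rangle$. Our only hypothesis is the following.

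\begin{ass}\label{a:1}
$\mathcal L_\rho$ is non-degenerate for every $\rho\in\Sigma$.
\end{ass}

Equivalently, $\Sigma$ is a symplectic submanifold of $T^*X$. We write $\{\cdot,\cdot\}$ for its Poisson bracket. Let $\Sigma_q$ be the open and closed part of $\Sigma$ where $\mathcal L_\rho$ has $q$ negative eigenvalues. Fix $\lambda>0$ and put
\[
\Pi^{(q)}:=1_{[0,\lambda]}(\Box^q_b),\qquad T_P:=\Pi^{(q)}P\,\Pi^{(q)}.
\]
Here $P\in L^\ell$ is any pseudodifferential operator of type $(1,0)$ and real order $\ell$ on $(0,q)$ forms. If $p$ is its principal symbol, we set $\sigma_P:=\operatorname{tr}(\tau p)|_{\Sigma_q}$, where $\tau$ is the rank one projection defined in Section~\ref{s:cr}. For a scalar symbol $a\in S^\ell(\Sigma_q)$ we put $T_a:=T_{\Op(a)}$. We write $A\in\cO^m$ if $A:H^s\to H^{s-m}$ is continuous for all $s$, and $A\equiv B$ if $A-B$ is smoothing.

\begin{thm}\label{t:1}
Let $P\in L^\ell$ and $Q\in L^k$, where $\ell,k\in\mathbb R$. Then $T_P\in\cO^\ell$, and there are symbols $a,c,c'$ on $\Sigma_q$ such that
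\begin{align*}
T_P&\equiv T_a,& a-\sigma_P&\in S^{\ell-1},\\
T_PT_Q&\equiv T_c,& c-\sigma_P\sigma_Q&\in S^{\ell+k-1},\\
[T_P,T_Q]&\equiv T_{c'},& c'+i\{\sigma_P,\sigma_Q\}&\in S^{\ell+k-2}.
\end{align*}
\end{thm}

\begin{thm}\label{t:2}
There are unique bidifferential operators $C_j$ on $\Sigma_q$, homogeneous of degree $-j$, such that for all $\ell,k\in\mathbb R$, $a\in S^\ell(\Sigma_q)$, $b\in S^k(\Sigma_q)$ and $N\geq0$,
\begin{equation}\label{e:star}
T_aT_b-\sum_{j=0}^NT_{C_j(a,b)}\in\cO^{\ell+k-N-1}.
\end{equation}
The total order of $C_j$ is at most $2j$. We have $C_0(a,b)=ab$ and $C_1(a,b)-C_1(b,a)=-i\{a,b\}$, and the product $a*b=\sum_j\hbar^jC_j(a,b)$ is associative.
\end{thm}

If $\Box^q_b$ has closed range, then $\Pi^{(q)}=S^{(q)}$ for small $\lambda$. These theorems therefore cover the setting of \cite[Theorems 1.1 and 1.2]{GH}. They also correct the bracket used there.

\begin{rem}
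In hypersurface type, let $\omega_0$ be a contact form and $R$ its Reeb field, with $\omega_0(R)=-1$. On $\Sigma^-=\{-t\omega_0;\,t>0\}$ one has
\[
\{t^\ell f,t^kg\}=t^{\ell+k-1}\big(-\{f,g\}_{\rm tr}+\ell fRg-kgRf\big),
\]
where $\{\cdot,\cdot\}_{\rm tr}$ is the transversal bracket of \cite{GH}. On $\Sigma^+=-\Sigma^-$ the overall sign is reversed. The arXiv version of \cite{GH} omits this sign and the two Reeb terms. The Reeb terms are needed already on the unit sphere in $\mathbb C^{n+1}$. For $P=(\Delta+n^2)^{-1/2}$ and $Q=z_1$ the transversal bracket vanishes, but
\[
[T_P,T_Q]z_1^j=-\frac{z_1^{j+1}}{(j+n)(j+n+1)},
\]
so the commutator is not of order $-3$. The line bundle statement \cite[Theorem 1.3]{GH} concerns Reeb invariant functions and is not affected.
\end{rem}

The next result decides when $\Pi^{(q)}$ can be replaced by $S^{(q)}$. Put $T^S_a:=S^{(q)}\Op(a)S^{(q)}$.

\begin{thm}\label{t:3}
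The following are equivalent.
\begin{enumerate}
\item[(a)] $\Box^q_b$ has $L^2$ closed range, or $S^{(q)}$ is smoothing.
\item[(b)] Theorem~\ref{t:1} and \eqref{e:star} hold with $S^{(q)}$ in place of $\Pi^{(q)}$.
\item[(c)] $S^{(q)}\in\cO^0$, and $[T^S_a,T^S_b]+iT^S_{\{a,b\}}\in\cO^{\ell+k-2}$ for all $\ell,k$ and all $a\in S^\ell(\Sigma_q)$, $b\in S^k(\Sigma_q)$.
\end{enumerate}
\end{thm}

The implication (c)$\Rightarrow$(a) comes from a rigidity property of arbitrary subprojections of $\Pi^{(q)}$, stated in Theorem~\ref{t:rigid}.

By Kohn's criterion \cite{K}, in the form of Lemma~\ref{l:closed} below, the range is closed unless $X$ is of hypersurface type and its signature $(n_-,n_+)$ satisfies $|n_+-n_-|=1$. Boutet de Monvel asked when the range is closed in this remaining case; see the introduction of \cite{HM}, where a transversal CR circle action is shown to be sufficient. Counterexamples in dimension three are classical. We show that they exist in every possible dimension.

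\begin{thm}\label{t:4}
For every $m\geq0$ there are compact connected real analytic CR manifolds $X_1$, $X_2$ of dimension $4m+3$ and signature $(m,m+1)$ on which $\Box^q_b$ does not have closed range for $q=m$ and $q=m+1$. In these degrees $S^{(q)}$ has infinite rank on $X_1$ and is smoothing on $X_2$.
\end{thm}

\begin{cor}\label{c:1}
The conditions of Theorem~\ref{t:3} always hold in codimension at least two. In hypersurface type, with $q=n_-$, they hold for every $X$ of signature $(n_-,n_+)$ if and only if $|n_+-n_-|\neq1$.
\end{cor}

Theorems~\ref{t:1} and~\ref{t:2} are proved in Section~\ref{s:toep}, Theorem~\ref{t:3} in Section~\ref{s:rigid}, and Theorem~\ref{t:4} in Section~\ref{s:ex}. Degenerate Levi forms are not treated.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard notations}

We fix a Riemannian metric and a smooth positive density on $X$, and a Hermitian metric on $T^{1,0}X$. Put $r=|\xi|$ and $\cE=\bigoplus_qT^{*0,q}X$. The norm of the Sobolev space $H^s$ is $\norm{\cdot}_s$. Let $\Lambda$ be a positive invertible classical operator of order one on $\cE$ that preserves degrees and has principal symbol $r$. Classical operators of order $j$ form the space $L^j_{\rm cl}$. Our sign convention is $\{\xi_j,x_k\}=\delta_{jk}$, so the commutator of operators with scalar principal symbols $a,b$ has principal symbol $-i\{a,b\}$.

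The Fr\'echet space $S^m(\Sigma)$ consists of the smooth functions $a$ on $\Sigma\cap\{r\geq\frac12\}$ such that $Va=O(r^m)$ for every differential operator $V$ commuting with dilations.

Choose a homogeneous retraction $\pi$ of a conic neighborhood of $\Sigma$ onto $\Sigma$ whose fibers are symplectically orthogonal to $\Sigma$ along $\Sigma$. Let $\tilde a$ be $a\circ\pi$ multiplied by a fixed real cut-off symbol, equal to one near $\Sigma$ for large $r$. For large $r$, the Hamilton field of $\tilde a$ is then tangent to $\Sigma$, and $\{\tilde a,\tilde b\}|_\Sigma=\{a,b\}$. We put
\[
\Op(a)=\sum_\alpha\chi_\alpha\Op_\alpha^w(\tilde a)\chi_\alpha,\qquad\sum_\alpha\chi_\alpha^2=1,
\]
using Weyl quantizations in volume preserving charts with unitary frames adapted to the grading. Thus $\Op(a)$ preserves degrees and $\Op(a)^*=\Op(\ol a)$.

\subsection{CR manifolds}\label{s:cr}

Let $HX$ be the real part of $T^{1,0}X\oplus T^{0,1}X$. Sections of $\mathbb CHX$ act on $\cE$ through a fixed unitary connection that preserves degrees. We call them horizontal derivatives. The operator $D=\ddbar_b+\ddbar_b^*$ is essentially self-adjoint, and $\Box=D^2$ is the Gaffney extension of the Kohn Laplacian in all degrees. We choose real horizontal derivatives $Y_i$ spanning $HX$ such that $\Box-\sum Y_i^*Y_i$ is of first order. Then
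\begin{equation}\label{e:max}
\sum\norm{Y_iv}_s\leq C_s(\norm{Dv}_s+\norm{v}_{s+1/2}).
\end{equation}
This is immediate for $s=0$, and follows in general on replacing $v$ by $\Lambda^sv$.

Let $\rho=(x,\xi)\in\Sigma_q$. Take a local orthonormal frame $Z_j$ of $T^{1,0}X$ that diagonalizes $\mathcal L_\rho$, with eigenvalues $\mu_j$. Let $e_j$ be exterior multiplication by the form dual to $\ol Z_j$. Put $L_j=\ol Z_j$ if $\mu_j>0$ and $L_j=Z_j$ if $\mu_j<0$. Up to order zero, $\ddbar_b=\sum e_j\ol Z_j$, and $[\ol Z_j,\ol Z_k^*]$ has symbol $2\mu_j\delta_{jk}$ at $\rho$. Hence $\Box-\sum L_j^*L_j$ is a first order operator whose symbol at $\rho$ is
\begin{equation}\label{e:M}
M_0=\sum_{\mu_j>0}2\mu_j\,e_je_j^*+\sum_{\mu_j<0}2|\mu_j|\,e_j^*e_j\geq0.
\end{equation}
The kernel of $M_0$ is a line in $T_x^{*0,q}X$. We let $\tau(\rho)$ be the orthogonal projection onto it.

We need Kohn's subelliptic estimate in the following microlocal form.

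\begin{lem}\label{l:sub}
Let $\rho\in T^*X\setminus0$ and let $u$ be a distribution section of $\cE$. If $\rho\in\Sigma_q$, assume that $u$ has no component of degree $q$. Suppose $\Box u=f_0+\sum Y_if_i$ with $f_0\in H^{s-1/2}$ and $f_i\in H^s$. Then $u\in H^{s+1/2}$ and $Y_iu\in H^s$ microlocally at $\rho$.
\end{lem}

\begin{proof}
Suppose $u\in H^t$ near $\rho$, with $t\leq s$. Take smoothing operators $A_\varepsilon$, bounded in $L^t$ and microsupported close to $\rho$, that converge to an operator elliptic at $\rho$. We choose them to preserve degrees and to be scalar modulo a bounded family in $L^{t-1}$. Put $v=A_\varepsilon u$.

If $\rho\in\Sigma_q$, then $M_0$ is positive definite in the degrees that occur in $u$. If $\rho\notin\Sigma$, then $\Box$ is elliptic at $\rho$. In both cases G\aa rding's inequality and \eqref{e:max} give
\[
\norm v_{1/2}^2+\sum\norm{Y_iv}^2\leq C(\Box v\,|\,v)+C,
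\]
with $C$ independent of $\varepsilon$. Now $[\Box,A_\varepsilon]=B_0+\sum Y_iB_i$, with $B_i$ bounded in $L^t$ and microsupported close to $\rho$. Integration by parts gives $(\Box v\,|\,v)\leq C(\norm v_{1/2}+\sum\norm{Y_iv})$. Hence $u\in H^{t+1/2}$ and $Y_iu\in H^t$ at $\rho$. Finitely many steps reach $t=s$.
\end{proof}

\section{Toeplitz operators on CR manifolds}\label{s:toep}

We work in all degrees at once. Put $\Pi=1_{[0,\lambda]}(\Box)$ and $G=D^{-1}(1-\Pi)$. In this section $T_P=\Pi P\Pi$.

\subsection{The lower energy projector}

In hypersurface type, the properties of $\Pi$ in the next lemma are known from \cite{HM}.

\begin{lem}\label{l:hodge}
We have $D\Pi\equiv0$, $\Pi\in\cO^0$ and $G\in\cO^{-1/2}$. If $A$ is pseudodifferential and ${\rm WF}(A)\cap\Sigma_q=\emptyset$, then $A\Pi^{(q)}\equiv0$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{e:reg}
\Box u\in H^s\ \Longrightarrow\ Du\in H^{s+1/2}.
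\end{equation}
We may assume that $u$ has degree $q$. Away from $\Sigma_q$, apply Lemma~\ref{l:sub} to $u$ with $s+\frac12$ in place of $s$. On $\Sigma_q$, apply it to $Du$, which has degrees $q\pm1$ and satisfies $\Box Du=D\Box u$. This proves \eqref{e:reg}.

If $D\Pi$ maps $L^2$ into $H^s$, so does $\Box\Pi=(D\Pi)^2$. By \eqref{e:reg}, $D\Pi$ then maps $L^2$ into $H^{s+1/2}$. Hence it maps $L^2$ into $\mathcal C^\infty$. It is self-adjoint, so duality and interpolation show that it is smoothing.

For $u\in H^{s+1}$ with $s\geq0$, we have $\Box Gu=Du-D\Pi u\in H^s$. Thus $(1-\Pi)u=DGu\in H^{s+1/2}$. Interpolating with the $L^2$ bound, letting $s\to\infty$ and using duality, we get $\Pi\in\cO^\varepsilon$ for all $\varepsilon>0$.

Next, apply \eqref{e:reg} to $G^2u$. With duality and interpolation, this shows for $0\leq\varepsilon\leq\frac14$ that $\Pi\in\cO^\varepsilon$ implies $G\in\cO^{\varepsilon-1/2}$. Therefore $(1-\Pi)\Lambda^s\Pi\equiv G[D,\Lambda^s]\Pi\in\cO^s$. Subtracting the adjoint gives $[\Lambda^s,\Pi]\in\cO^s$. Hence $\Pi$ is bounded on $H^s$, and we may take $\varepsilon=0$.

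The last assertion follows from Lemma~\ref{l:sub}, because $\Box\Pi^{(q)}u$ is smooth for every distribution $u$.
\end{proof}

\begin{lem}\label{l:closed}
$\Box^q_b$ has closed range if and only if $\Pi^{(q)}-S^{(q)}$ has finite rank, and then $\Pi^{(q)}\equiv S^{(q)}$. This is the case if $\Sigma_q=\emptyset$ or $\Sigma_{q-1}=\Sigma_{q+1}=\emptyset$, and in particular if $\Sigma$ is connected.
\end{lem}

\begin{proof}
For $0<\lambda'<\lambda$, the projection $1_{(\lambda',\lambda]}(\Box)$ has the form $D\Pi\,B\,D\Pi$ with $B$ bounded. It is therefore smoothing and of finite rank. This gives the first statement. If $\Sigma_j=\emptyset$, then $\Pi^{(j)}$ is smoothing and of finite rank. Finally, $D$ maps the range of $\Pi^{(q)}-S^{(q)}$ injectively into that of $\Pi^{(q-1)}+\Pi^{(q+1)}$.
\end{proof}

\subsection{A normal form}

We use a filtration of the kind introduced in \cite{B}. For $w\in\frac12\mathbb Z$, let $\cF^w$ consist of the finite sums of operators
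\[
AY_{i_1}\cdots Y_{i_k},\qquad A\in L^j_{\rm cl},\quad j\in\mathbb Z,\quad j+k/2\leq w.
\]
Since $[Y_i,L^j_{\rm cl}]\subset L^j_{\rm cl}$, we have $\cF^w\cF^{w'}\subset\cF^{w+w'}$. Taylor's formula shows that, if the principal symbol of $A\in L^m$ vanishes on $\Sigma$, then
\begin{equation}\label{e:taylor}
A=A_0+\sum A_iY_i,\qquad A_0,A_i\in L^{m-1}.
\end{equation}
The coefficients can be taken classical if $A$ is classical.

Let $\cK^t$ be the space of operators $B$ such that $Y_{i_1}\cdots Y_{i_k}B\in\cO^{t+k/2}$ for all $k\geq0$ and all indices. Then $\cF^w\cK^t\subset\cK^{t+w}$.

\begin{lem}\label{l:K}
\textup{(i)} $\Pi\in\cK^0$.

\textup{(ii)} Let $M$ be a square matrix of operators in $L^1_{\rm cl}$ whose principal symbol is a positive definite Hermitian matrix of scalars. If a column $B$ lies in some $\cK^{t'}$ and $(\Box+M)B\in\cK^{t+1}$, then $B\in\cK^t$.
\end{lem}

\begin{proof}
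Let $Y^k$ stand for any product of $k$ of the $Y_i$.

(i) The commutator $[D,Y^k]$ is a sum of terms $AY^l$ with $A\in L^1$ and $l<k$. By induction, $Y^k\Pi\in\cO^{k/2}$ and $DY^k\Pi\equiv[D,Y^k]\Pi\in\cO^{(k+1)/2}$. Then \eqref{e:max} gives $Y^{k+1}\Pi\in\cO^{(k+1)/2}$.

(ii) Apply G\aa rding's inequality and \eqref{e:max} to $\Lambda^{s+1/2}v$, and treat the commutator as in Lemma~\ref{l:sub}. This yields
\[
\norm v_{s+1}+\sum\norm{Y_iv}_{s+1/2}\leq C\big(\norm{(\Box+M)v}_s+\norm v_{s+1/2}\big).
\]
Repeated use of this estimate gives $B\in\cO^t$. The commutator $[\Box+M,Y^k]$ is a sum of terms $AY^l$ with $A\in L^1$ and $l\leq k$. By induction $(\Box+M)Y^kB\in\cO^{t+1+k/2}$, and the estimate gives $Y^{k+1}B\in\cO^{t+(k+1)/2}$.
\end{proof}

For $\rho=(x,\xi)\in\Sigma$, let $\cW_\rho$ be the tensor product of $\End\cE_x$ with the Weyl algebra generated by $\mathbb CH_xX$ under the relations $YY'-Y'Y=i\langle\xi,[Y,Y']\rangle$. Let $\cW^w$ be the space of sections $\sum aY_{i_1}\cdots Y_{i_k}$, where $a$ is $\End\cE$-valued and homogeneous of integer degree $w-k/2$. By \eqref{e:taylor}, the defining relations hold in the graded algebra of $\cF$. Quantizing the coefficients therefore defines a surjective algebra homomorphism
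\[
\bigoplus\cW^w\longrightarrow\bigoplus\cF^w/\cF^{w-1/2}.
\]
A preimage of the class of $F\in\cF^w$ will be called a \emph{model} of $F$. We do not need its uniqueness. With $Y^*=-\ol Y$, the operators $D$ and $\Box$ have the models
\[
D_0=\sum(e_j\ol Z_j+e_j^*\ol Z_j^*),\qquad\Box_0=D_0^2=\sum L_j^*L_j+M_0.
\]

Consider the smooth bundles $K={\rm span}(L_1,\ldots,L_n)$ and $J=\tau(\End\cE)(1-\tau)$ over $\Sigma$. Let $\cI$ be the left ideal that they generate. We have $[L_j,L_k]=0$ and $[L_j,L_k^*]=2|\mu_j|\delta_{jk}$ in $\cW_\rho$. Hence
\[
\mathcal V:=\cW/\cI\cong{\rm Sym}(\ol K)\otimes(\End\cE)\tau,
\]
and left multiplication by $\Box_0$ acts on $(L^*)^\alpha\otimes(\End\cE)\tau$ as $2\sum|\mu_j|\alpha_j+M_0$. On each polynomial degree it is thus a non-negative Hermitian endomorphism of a bundle of finite rank. Its kernel in $\mathcal V$ is spanned by the class of $1$.

\begin{lem}\label{l:ideal}
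Suppose $F\in\cF^w$ has a model in $\cI$. For every $k\geq0$ there is $F'\in\cF^{w-1/2}$ with $(F-F')\Pi\in\cK^{w-k/2}$.
\end{lem}

\begin{proof}
For $k=0$ this follows from Lemma~\ref{l:K}(i). Assume it for $k$ and all $F$. Since $\cF^w\cK^t\subset\cK^{t+w}$, it suffices to prove it for $k+1$ and for generators of $\cI$.

On both $K$ and $J$, the map $-{\rm ad}\,\Box_0$ is a positive Hermitian endomorphism, homogeneous of degree one. Embed either bundle isometrically in a trivial bundle, and extend this endomorphism by $r$ on the orthogonal complement. We obtain a column $g_0$ of spanning sections in $\cW^v$, with $v=\frac12$ for $K$ and $v=0$ for $J$, and a positive Hermitian matrix $m$ of functions of degree one such that $[\Box_0,g_0]=-mg_0$.

Choose $g$ with model $g_0$, and $M$ as in Lemma~\ref{l:K} with symbol $m$ on $\Sigma$. Then
\[
(\Box+M)g=g\Box+F_1,\qquad F_1\in\cF^{v+1/2}.
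\]
The operator $\Box_0+m$ is invertible on columns with entries in $\mathcal V$. So $F_1=(\Box+M)W_1+F_2$, where $W_1\in\cF^{v-1/2}$ and $F_2\in\cF^{v+1/2}$ has a model in $\cI$. By the induction hypothesis, $F_2\Pi=F_3\Pi$ modulo $\cK^{v+1/2-k/2}$, with $F_3\in\cF^v$. We treat $F_3$ as we treated $F_1$, and continue. After finitely many steps we have $W\in\cF^{v-1/2}$ with
\[
(\Box+M)(g-W)\Pi\in\cK^{v+1/2-k/2}.
\]
Lemma~\ref{l:K}(ii) gives $(g-W)\Pi\in\cK^{v-(k+1)/2}$.
\end{proof}

\begin{lem}\label{l:nf}
Let $F\in\cF^w$, $k\geq1$ and $N\geq0$. There are $W\in\cF^{w-k/2}$, $F'\in\cF^{w-1/2}$ and a function $f$ on $\Sigma$, homogeneous of degree $w$, such that
\[
\big(F-\Op(f)-D^kW-F'\big)\Pi\in\cO^{-N}.
\]
If $w\notin\mathbb Z$, we can take $f=0$. If $w=0$ and $F$ is a bundle endomorphism, we can take $f=\operatorname{tr}(\tau F)$.
\end{lem}

\begin{proof}
The class in $\mathcal V$ of a model of $F$ can be written as $f\cdot1+\Box_0^kv=f\cdot1+D_0^k(D_0^kv)$. Choose $W$ whose model has class $D_0^kv$, and apply Lemma~\ref{l:ideal}. If $w\notin\mathbb Z$, the model is odd in the horizontal derivatives, so $f=0$. For an endomorphism, $f\tau=\tau F\tau$.
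\end{proof}

\begin{lem}\label{l:inj}
If $a$ is homogeneous of degree $m$ and $T_a\in\cO^{m'}$ for some $m'<m$, then $a=0$.
\end{lem}

\begin{proof}
Take coordinates in which $\rho=(0,\xi)\in\Sigma$. Attach to each horizontal derivative $Y$ the operator $Y^0=Y(0)\cdot\partial_y+i\langle\xi,\dd Y(0)y\rangle$ on $\mathbb R^{\dim X}$. These operators satisfy the Weyl relations, so the operators $L_j^0$ annihilate a common Gaussian $v$. With $e$ spanning the range of $\tau(\rho)$ and a cut-off $\chi$ equal to one near $0$, put
\[
u_h(x)=h^{-\dim X/4}\chi(x)e^{i\langle x,\xi\rangle/h}v(x/\sqrt h)\,e,
\]
normalized so that $\norm{u_h}\to1$. Then $\norm{u_h}_s=O(h^{-s})$ for all $s$. The term of size $h^{-1/2}$ in $Du_h$ vanishes, so $\norm{Du_h}_s=O(h^{-s})$ as well. Hence $\norm{(1-\Pi)u_h}_s=\norm{GDu_h}_s=O(h^{1/2-s})$. It follows that $h^m(T_au_h\,|\,u_h)\to a(\rho)$. By hypothesis the limit is zero.
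\end{proof}

\subsection{Proofs of Theorem~\ref{t:1} and Theorem~\ref{t:2}}

In Steps 1 and 2, equalities hold modulo $\cO^{-N}$ with $N$ as large as we wish. We also drop pseudodifferential operators whose wave front set misses $\Sigma$, as Lemma~\ref{l:hodge} permits.

\emph{Step 1: moving symbols.} The symbolic calculus gives
\begin{align}
\Op(c)\Op(c')&=\Op(cc')+\sum\Op(B(c,c'))A,&&A\in L^{-j}_{\rm cl},\quad{\rm ord}\,B\leq2j,\label{e:R1}\\
[D,\Op(c)]&=\sum\Op(Vc)A,&&A\in L^{1-j}_{\rm cl},\quad{\rm ord}\,V\leq2j-1.\label{e:R2}
\end{align}
The sums are finite, $j\geq1$ varies from term to term, $B$ and $V$ are homogeneous of degree zero, and $A,B,V$ do not depend on $c,c'$. Indeed, every derivative of $c\circ\pi$ is a combination of functions $(Vc)\circ\pi$ with homogeneous coefficients. In products and changes of chart, lowering the order by one costs at most two derivatives. In the commutator with $D$, the first unit of order costs only one.

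For $F\in\cF^w$ and $i\geq1$, Lemma~\ref{l:nf}, \eqref{e:R1} and \eqref{e:R2} now give
\begin{equation}\label{e:red}
\Op(c)F\Pi=\Big(\Op(cf)+D^i\Op(c)W+\sum\Op(Vc)F_V\Big)\Pi.
\end{equation}
Here $W\in\cF^{w-i/2}$, and each term of the sum satisfies $F_V\in\cF^{w-\nu/2}$ and ${\rm ord}\,V\leq\nu$ for some $\nu\geq1$.

\emph{Step 2: the expansion.} As in \cite{BG}, the aim is to write $\Pi\Op(b)\Pi$ as a pseudodifferential operator times $\Pi$. Put $G_0=1-\Pi$ and $G_i=G^i$ for $i\geq1$. Let $c$ be obtained from $b$ by a differential operator, or from $(a,b)$ by a bidifferential operator, which has total order at most $\nu$ and is homogeneous of integer degree $j$. We call
\[
\Op(c)F\Pi\quad(F\in\cF^{-j-\nu/2}),\qquad G_i\Op(c)F\Pi\quad(F\in\cF^{-j-\nu/2+i/2})
\]
a \emph{pure} and a \emph{mixed} term of level $\nu$, respectively. The operator $F$ must not depend on $a,b$. By Lemmas~\ref{l:hodge} and~\ref{l:K}, a term of level $\nu$ lies in $\cO^{k-\nu/2}$ in the linear case and in $\cO^{\ell+k-\nu/2}$ in the bilinear case.

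Insert \eqref{e:red}, with $i+1$ in place of $i$, in a mixed term. Use
\[
G_iD^{i+1}\equiv D,\qquad G_i\Op(cf)\Pi\equiv G_{i+1}[D,\Op(cf)]\Pi,
\]
and then \eqref{e:R2}. The mixed term becomes the pure term $\Op(c)DW\Pi$ of the same level, plus terms of higher level. By iteration, every mixed term is a finite sum of pure terms. This applies to
\[
\Pi\Op(b)\Pi=\Op(b)\Pi-G_0\Op(b)\Pi.
\]
By \eqref{e:R1}, $T_aT_b$ is therefore $\Pi$ times a finite sum of pure terms.

Now multiply \eqref{e:red} on the left by $\Pi$ and use $\Pi D\equiv0$. For a pure term of level $\nu$ we get $T_{cf}$, plus $\Pi$ times pure terms of higher level. If $\nu$ is odd, $f=0$. If $\nu=2j$, then $cf$ is bidifferential in $(a,b)$, of degree $-j$ and total order at most $2j$. Iteration proves \eqref{e:star}.

Apply Lemma~\ref{l:inj} with homogeneous $a,b$. A bidifferential operator that vanishes on homogeneous functions of all degrees is zero. So the $C_j$ are unique, and in particular independent of $N$. The same argument applied to $(T_aT_b)T_c=T_a(T_bT_c)$ proves associativity.

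\emph{Step 3: general operators.} Let $P\in L^\ell$. Write its principal symbol on $\Sigma$ as $\sum c_\alpha F_\alpha$, with scalar symbols $c_\alpha$ and bundle endomorphisms $F_\alpha$. Apply \eqref{e:taylor} to $P-\sum\Op(c_\alpha)F_\alpha$, and repeat the procedure with the resulting coefficients. This expands $P\Pi$ asymptotically in terms $\Op(c)F\Pi$ with $c\in S^{\ell-j}$ and $F\in\cF^{j/2}$, $j\geq0$.

By Step 2 and asymptotic summation, $\Pi\Op(c)F\Pi\equiv T_{c''}$ with $c''\in S^{\ell-j+\lfloor j/2\rfloor}$. For $j\geq1$ this order is at most $\ell-1$. By Lemma~\ref{l:nf}, the terms with $j=0$ contribute $\sigma_P$ modulo $S^{\ell-1}$. Hence $T_P\equiv T_a$ with $a-\sigma_P\in S^{\ell-1}$. The construction shows that $T_P-T_{\sigma_P}$ is bounded in $\cO^{\ell-1}$ when $P$ ranges over a bounded set of $L^\ell$.

\emph{Step 4: the first two terms.} Put $A=\Op(a)$ and $B=\Op(b)$. The principal symbol of $D$ vanishes on $\Sigma$, and the Hamilton field of $\tilde b$ is tangent to $\Sigma$. So the principal symbol of $[D,B]\in L^k$ vanishes on $\Sigma$. By \eqref{e:taylor} and Lemma~\ref{l:K},
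\[
(1-\Pi)B\Pi\equiv G[D,B]\Pi\in\cO^{k-1}.
\]
Taking adjoints in the same statement for $\ol a$, we get $\Pi A(1-\Pi)\in\cO^{\ell-1}$. Thus $T_aT_b-T_{AB}\in\cO^{\ell+k-2}$. Step 3, applied to $AB$ and to $[A,B]$, and Lemma~\ref{l:inj} now give the formulas for $C_0$ and $C_1$.

Finally, extend operators on $(0,q)$ forms and symbols on $\Sigma_q$ by zero, and restrict the conclusions to degree $q$. Symbols supported off $\Sigma_q$ contribute smoothing operators there, by Lemma~\ref{l:hodge}. This proves Theorem~\ref{t:2}. Theorem~\ref{t:1} follows from Step 3 and asymptotic summation in \eqref{e:star}.\qed

\section{Proof of Theorem~\ref{t:3}}\label{s:rigid}

By Lemma~\ref{l:closed}, (a) gives $S^{(q)}\equiv\Pi^{(q)}$ or $S^{(q)}\equiv0$, and hence (b). Clearly (b) implies (c). To prove (c)$\Rightarrow$(a), we may assume by Lemma~\ref{l:closed} that $\Sigma_q$ and one of $\Sigma_{q\pm1}$ are non-empty. Then $X$ is orientable and of hypersurface type, and $\Sigma_q=\{-t\omega_0;\,t>0\}$ for a contact form $\omega_0$. This cone is connected, of dimension $2d$ with $d=n+1$. In this section we write $\Pi$ for $\Pi^{(q)}$.

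An orthogonal projection of finite rank in $\cO^0$ is smoothing. It is therefore enough to prove the following.

\begin{thm}\label{t:rigid}
Suppose $\Sigma_q=\{-t\omega_0;\,t>0\}$. Let $S\leq\Pi$ be an orthogonal projection in $\cO^0$. Assume that
\begin{equation}\label{e:hyp}
[ST_aS,ST_bS]+iST_{\{a,b\}}S
\end{equation}
is bounded on $L^2$ whenever $(a,b)\in S^1\times S^1$ or $(a,b)\in S^2\times S^0$. Then $S$ or $\Pi-S$ has finite rank.
\end{thm}

We first deduce a product formula from the commutator formula. Next we show that $S$ and $\Pi-S$ have constant densities in phase space, and that density zero forces finite rank. Finally we prove that the density of $S$ is an integer.

\subsection{Semi-classical reduction}

Fix $\rho_*\in\Sigma_q$ with $r=1$. After adding the smoothing operator $a(\rho_*)(\Pi-T_1)$ to $T_a$, we may assume $T_1=\Pi$. By the closed graph and Banach--Steinhaus theorems, \eqref{e:hyp} is a continuous bilinear map from either product of symbol spaces into the bounded operators. The same is true of $T_aT_b-T_{ab}$ on $S^1\times S^0$, and of $[T_a,T_b]+iT_{\{a,b\}}$ on $S^1\times S^1$.

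Let $\mathcal A$ be the algebra of smooth functions on $\Sigma_q$ that are constant for small $r$ and constant for large $r$. For $a\in\mathcal A$ and $h\in\{2^{-1},2^{-2},\ldots\}$, put
\[
t(a)=t_h(a)=T_{a(h\,\cdot)},\qquad\phi(a)=\phi_h(a)=St(a)S.
\]
The symbol $a(h\,\cdot)$ is bounded in $S^0$. If $a$ vanishes for small $r$, it is $O(h^m)$ in $S^m$ for $m\geq0$. If $a\in\mathcal C_c^\infty(\Sigma_q)$, this holds for all real $m$. Subtracting constants, we obtain for $a,b\in\mathcal A$, in operator norm,
\begin{equation}\label{e:sc}
\begin{gathered}
t(a)t(b)=t(ab)+O(h),\qquad[t(a),t(b)]=-ih\,t(\{a,b\})+O(h^2),\\
[\phi(a),\phi(b)]=-ih\,\phi(\{a,b\})+O(h^2).
\end{gathered}
\end{equation}
For $a\in\mathcal C_c^\infty$ we also have $\limsup\norm{t(a)}\leq\sup|a|$. If moreover $a\geq0$, the sharp G\aa rding inequality gives $t(a)\geq-Ch$.

Let $\mathcal G$ be the group of compactly supported Hamiltonian diffeomorphisms of $\Sigma_q$. For $\Phi\in\mathcal G$, choose real functions $p_s\in\mathcal C_c^\infty$ such that the solution of $\dot a_s=\{p_s,a_s\}$, $a_0=a$, satisfies $a_1=a\circ\Phi$. Solve $\dot U_s=\frac ih\phi(p_s)U_s$ with $U_0=1$. By \eqref{e:sc}, the derivative of $U_s^*\phi(a_s)U_s$ is $O(h)$. So the unitary operator $U=U_1$ satisfies the Egorov formula
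\begin{equation}\label{e:egorov}
U\phi(a)U^*=\phi(a\circ\Phi)+O(h),\qquad a\in\mathcal A.
\end{equation}

We use the standard fact that every symplectic germ between two points of a connected symplectic manifold extends to a compactly supported Hamiltonian diffeomorphism. To see this, move one point to the other, deform the germ to its linear part by rescaling and then to the identity, and cut off the generating Hamiltonian.

We also fix a non-increasing smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put $\psi(r)=\chi(r)-\chi(2r)$.

\subsection{The product formula}

\begin{lem}\label{l:local}
If $a\in\mathcal C_c^\infty(\Sigma_q)$ and $b\in\mathcal A$ are real and have disjoint supports, then $t(a)St(b)=O(h^{1/2})$.
\end{lem}

\begin{proof}
For non-negative operators put $\varrho(A,B)=\norm{A^{1/2}BA^{1/2}}$. This function is symmetric and invariant under simultaneous unitary conjugation. In each variable it is monotone, and Lipschitz on bounded sets. Since $\norm{t(a)St(b)}^2=\varrho(St(a)^2S,St(b)^2S)$, \eqref{e:sc} and \eqref{e:egorov} give
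\begin{equation}\label{e:inv}
\norm{t(a\circ\Phi)St(b\circ\Phi)}^2=\norm{t(a)St(b)}^2+O(h),\qquad\Phi\in\mathcal G.
\end{equation}
The idea is to move $a$ to infinity while keeping $b$ fixed.

Let $\kappa$ be a Darboux parametrization with $\kappa(0)=\rho_0$. The germ $\kappa(z)\mapsto2\kappa(z/\sqrt2)$ is symplectic, so it extends to some $\Psi\in\mathcal G$. For small $\varepsilon$, choose $0\leq g\leq1$ equal to one on $\kappa(\{|z|\leq\varepsilon\})$ and supported in $\kappa(\{|z|<\sqrt2\varepsilon\})$. Then $g\circ\Psi^{-1}\leq g(\cdot/2)$.

Suppose first that $b$ vanishes for large $r$. Put
\[
h_j=2^{-j}h,\qquad A_j=St_{h_j}(g)^2S,\qquad B=\phi_h(b^2)+Ch,
\]
with $C$ so large that $B\geq St_h(b)^2S$. Let $U_j$ be the unitary in \eqref{e:egorov} for $\Psi^{-1}$ and the parameter $h_j$. By the sharp G\aa rding inequality,
\[
U_jA_jU_j^*\leq A_{j+1}+C'h_j.
\]
The symbols $h_j^{-1}p_s(h_j\,\cdot)$ that generate $U_j$ are $O(h_j)$ in $S^2$. For $j\geq j_0$, with $j_0$ independent of $h$, their supports miss that of $b^2(h\,\cdot)$. The hypothesis on $S^2\times S^0$ thus gives $U_jBU_j^*=B+O(h_j)$, uniformly in $h$ and $j\geq j_0$. Hence
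\[
\varrho(A_j,B)\leq\varrho(A_{j+1},B)+C''h_j.
\]
For fixed $h$, the operator $\phi_h(b^2)$ is compact and $A_j\to0$ strongly. So $\limsup_j\varrho(A_j,B)=O(h)$. Summing over $j\geq j_0$, we get
\begin{equation}\label{e:far}
t(g(2^{-j_0}\cdot))\,S\,t(b)=O(h^{1/2}).
\end{equation}

By a partition of unity, we may assume that $b$ is supported in a set $Z$, disjoint from $\supp a$, which is a small closed ball or a set $\{r\leq\delta\}$. The complement of $Z$ is connected. For $\rho\in\supp a$ there is therefore $\Phi\in\mathcal G$, equal to the identity on $Z$, with $\Phi(\rho)=2^{j_0}\rho_0$. By \eqref{e:inv} and \eqref{e:far}, $t(g')St(b)=O(h^{1/2})$ for a function $g'$ equal to one near $\rho$. A partition of unity on $\supp a$ and \eqref{e:sc} complete this case.

It remains to treat $b=\sum_{j\geq j_1}\psi(2^{-j}r)$ with $j_1$ large. The function $b'=\chi(8r)$ has support disjoint from that of $\psi(r)$. Continuity on $S^1\times S^0$ gives $t_h(a)=t_{h_j}(b')t_h(a)+O(h_j)$ for $j\geq j_1$. By the case already proved, $t_{h_j}(\psi)St_h(a)=O(h_j^{1/2})$. We sum over $j$ and take adjoints.
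\end{proof}

\begin{lem}\label{l:mult}
For $a,b\in\mathbb C+\mathcal C_c^\infty(\Sigma_q)$ we have $\phi(a)\phi(b)=\phi(ab)+O(h)$, uniformly on bounded sets.
\end{lem}

\begin{proof}
For real $a\in\mathcal C_c^\infty$, $a\neq0$, put $\delta(a)=\norm{[S,t(a)]}=\norm{(\Pi-S)t(a)S}$. It suffices to prove $\delta(a)=O(h^{1/2})$, because
\[
\phi(ab)-\phi(a)\phi(b)=St(a)(\Pi-S)t(b)S+O(h).
\]
Uniformity then follows from the Banach--Steinhaus theorem. The same identity and \eqref{e:egorov} show that $\delta(a\circ\Phi)=\delta(a)+O(h^{1/2})$ for $\Phi\in\mathcal G$.

Fix a large constant $A$. Near any point, $Aa$ is a difference of two real functions with non-zero differential. Every such function is locally a Darboux coordinate, and so is $a$ near some point. Hence, near any point,
\begin{equation}\label{e:stretch}
a=A^{-1}(a\circ\Phi_1-a\circ\Phi_2)+{\rm const},\qquad\Phi_1,\Phi_2\in\mathcal G.
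\end{equation}
Choose finitely many $\chi_j\geq0$ in $\mathcal C_c^\infty$ whose sum is at most one, and equal to one near $\supp a$. We take the supports so small that a formula \eqref{e:stretch} holds on the union of any two that meet. Using balls centered on a fine net, we arrange that each support meets at most $m_0$ of the supports, with $m_0$ independent of $A$.

By Lemma~\ref{l:local},
\[
[S,t(a)]=\sum t(\chi_j)[S,t(a)]t(\chi_k)+O(h^{1/2}),
\]
where the sum is over pairs whose supports meet. In each term we may replace $a$ by the right side of \eqref{e:stretch}, with an error $O(h)$. The commutator then has norm at most $2\delta(a)/A+O(h^{1/2})$. For small $h$ we have $\sum\norm{t(\chi_j)u}^2\leq2\norm u^2$. The Cauchy--Schwarz inequality gives
\[
\delta(a)\leq\frac{4m_0}A\,\delta(a)+O(h^{1/2}).
\]
We take $A=8m_0$.
\end{proof}

\subsection{Densities}

We recall the result of Hsiao and Marinescu \cite[Theorems 3.5 and 4.1]{HM}. In local coordinates,
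\[
\Pi(x,y)\equiv\int_0^\infty e^{it\varphi(x,y)}s(x,y,t)\,\dd t,\qquad s\sim\sum_{j\geq0}s_j(x,y)t^{n-j}.
\]
Here ${\rm Im}\,\varphi\geq0$, the phase vanishes exactly on the diagonal, and $\dd_x\varphi=-\dd_y\varphi=-\omega_0$ there. Their formula for $s_0$ says that $\operatorname{tr}s_0(x,x)$, multiplied by the density of $X$, equals $(2\pi)^{-d}|\omega_0\wedge(\dd\omega_0)^n|/n!$.

The operator $\psi(h\Lambda)$ is pseudodifferential. It is $O(h^m)$ in $L^m$ for every $m$, with principal symbol $\psi(hr)$. Apply it to the kernel of $\Pi$, use the complex stationary phase formula \cite{MS}, and integrate over the diagonal. With integrals taken for the symplectic volume, we obtain
\begin{equation}\label{e:weyl}
(2\pi h)^d\Tr(\psi(h\Lambda)\Pi)\to\int_{\Sigma_q}\psi(r).
\end{equation}
By Step 3 of Section~\ref{s:toep}, we also have $\Pi\psi(h\Lambda)\Pi=t(\psi)+O(h)$.

Put $S_1=S$ and $S_2=\Pi-S$. Let $\Theta_R=1_{[0,R]}(\Lambda)$, and set
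\[
n_i(R)=\Tr(\Theta_RS_i),\qquad m_i(h)=\Tr(\psi(h\Lambda)S_i).
\]
Then
\begin{equation}\label{e:dyadic}
n_i(2^J)\leq C+\sum_{j=1}^Jm_i(2^{-j}),
\end{equation}
and so $n_i(R)=O(R^d)$ by \eqref{e:weyl}.

\begin{lem}\label{l:rank}
Suppose $n_i(R)=O(R^s)$, where $0\leq s\leq d$. Let $Q$ be a fixed finite sum of products of operators bounded uniformly in $h$. Assume that each product contains a factor $\psi(h\Lambda)S_i$, or a factor $t(a)S_i$ with $a\in\mathcal C_c^\infty$. Then
\[
|\Tr Q|\leq Ch^{-s-1/2}\norm Q+O(h^\infty).
\]
\end{lem}

\begin{proof}
Put $R=h^{-1-1/(2d)}$ and $F=1_{[1/2,1]}(S_i\Theta_RS_i)$. The rank of $F$ is at most $2n_i(R)=O(h^{-s-1/2})$. Moreover $S_i-F=S_i(1-\Theta_R)B$ with $\norm B\leq2$. Since $S_i\in\cO^0$, for $N>\dim X$ the trace norm satisfies
\[
\norm{t(a)S_i(1-\Theta_R)}_{\rm tr}\leq\norm{t(a)S_i\Lambda^N}\,\norm{\Lambda^{-N}(1-\Theta_R)}_{\rm tr}\leq C_Nh^{-N}R^{\dim X-N}.
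\]
As $N$ is arbitrary, this is $O(h^\infty)$. The same holds for $\psi(h\Lambda)$. So $Q$ differs from an operator of rank $O(h^{-s-1/2})$ by $O(h^\infty)$ in trace norm.
\end{proof}

\begin{lem}\label{l:dens}
There are $\beta_1,\beta_2\geq0$ with $\beta_1+\beta_2=1$ such that
\begin{equation}\label{e:dens}
(2\pi h)^d\Tr(t(a)S_i)\to\beta_i\int_{\Sigma_q}a,\qquad a\in\mathcal C_c^\infty(\Sigma_q).
\end{equation}
If $\beta_i=0$, then $S_i$ has finite rank.
\end{lem}

\begin{proof}
Suppose $n_i(R)=O(R^s)$ with $0\leq s\leq d$. For $a,b\in\mathcal C_c^\infty$ put
\[
Q=S[t(a),t(b)]S-[\phi(a),\phi(b)]=S_1t(a)S_2t(b)S_1-S_1t(b)S_2t(a)S_1.
\]
By \eqref{e:sc}, $\norm Q=O(h^2)$. The second expression shows that Lemma~\ref{l:rank} applies to $Q$ for either value of $i$. Commutators of trace class operators have trace zero, so
\[
\Tr Q=\Tr([t(a),t(b)]S_1)=-\Tr([t(a),t(b)]S_2).
\]
Apply Lemma~\ref{l:rank} also to $([t(a),t(b)]+ih\,t(\{a,b\}))S_i$. For $c=\{a,b\}$ we get
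\begin{equation}\label{e:br}
\Tr(t(c)S_i)=O(h^{1/2-s}).
\end{equation}

Every $c\in\mathcal C_c^\infty$ with integral zero is a finite sum of brackets. Indeed, let $\Omega$ be the symplectic form. As $\Sigma_q$ is connected, $c\,\Omega^d=\dd(\sum a_j\,\dd b_j\wedge\Omega^{d-1})$ with $a_j,b_j\in\mathcal C_c^\infty$. So \eqref{e:br} holds for all such $c$.

Take $c=\psi(r)-2^{-d}\psi(r/2)$. Lemma~\ref{l:rank} gives $m_i(h)=\Tr(t(\psi)S_i)+O(h^{1/2-s})$. Hence
\begin{equation}\label{e:rec}
h^dm_i(h)-(h/2)^dm_i(h/2)=O(h^{d-s+1/2}).
\end{equation}
With $s=d$, this shows that $h^dm_i(h)$ converges. Then \eqref{e:br} gives \eqref{e:dens}, and \eqref{e:weyl} gives $\beta_1+\beta_2=1$.

If $\beta_i=0$, summation of \eqref{e:rec} yields $m_i(h)=O(h^{1/2-s})$. By \eqref{e:dyadic}, the exponent $s$ can then be replaced by $\max(s-\frac13,0)$. After finitely many steps $n_i$ is bounded, which means that $S_i$ has finite rank.
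\end{proof}

\subsection{Integrality}

The next lemma and Lemma~\ref{l:dens} prove Theorem~\ref{t:rigid}, and with it Theorem~\ref{t:3}. We use a commutator sum rule for an approximate harmonic oscillator, in the spirit of \cite{HS}.

\begin{lem}
$\beta_1$ is an integer.
\end{lem}

\begin{proof}
Choose $z_1,\ldots,z_d\in\mathcal C_c^\infty(\Sigma_q)$ that are complex Darboux coordinates centered at $\rho_0$. Thus $\{z_j,z_k\}=0$ and $\{z_j,\ol z_k\}=i\delta_{jk}$ near $\rho_0$. Choose a real $v\in1+\mathcal C_c^\infty$, vanishing near $\rho_0$, such that $p=\sum|z_j|^2+v^2$ vanishes only at $\rho_0$. Fix $0<E_0<1$ so small that $v=0$ and the $z_j$ are Darboux coordinates near $\{p\leq E_0\}$. On the range of $S$ put
\[
b_j=\phi(z_j),\qquad\sH=\sum b_j^*b_j+\phi(v)^2=\phi(p)+O(h).
\]
Since $\sH-1$ is compact, $\sH$ has an orthonormal eigenbasis $u_\alpha$, with eigenvalues $\lambda_\alpha\geq0$. Let $N(E)$ be the number of $\lambda_\alpha\leq E$.

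\emph{Step 1: the sum rule.} Let $\lambda_\alpha\leq E_0/2$, and let $w\in\mathbb C+\mathcal C_c^\infty$ vanish on $\{p\leq E_0\}$. By Lemma~\ref{l:mult}, uniformly in $\alpha$,
\[
\phi(w)u_\alpha=\phi\big(w/(p-\lambda_\alpha)\big)(\sH-\lambda_\alpha)u_\alpha+O(h)=O(h).
\]
By \eqref{e:sc} and Lemma~\ref{l:mult}, each of the operators $[b_j,b_j^*]-h$, $[\sH,b_j]+hb_j$ and $[\sH,b_j^*]-hb_j^*$ has the form $h\phi(w)+O(h^2)$ with such a $w$. Therefore
\begin{equation}\label{e:ladder}
\begin{aligned}
\sum_j\norm{b_ju_\alpha}^2&=\lambda_\alpha+O(h^2),&\qquad(\sH-\lambda_\alpha+h)b_ju_\alpha&=O(h^2),\\
\sum_j\norm{b_j^*u_\alpha}^2&=\lambda_\alpha+dh+O(h^2),&(\sH-\lambda_\alpha-h)b_j^*u_\alpha&=O(h^2).
\end{aligned}
\end{equation}

Let $h\leq E\leq E_0/4$, and let $f\in\mathcal C^1(\mathbb R)$ vanish on $[E,\infty)$. Consider
\[
\sum_{j,\alpha,\alpha'}|(b_ju_{\alpha'}\,|\,u_\alpha)|^2\big(f(\lambda_\alpha)-f(\lambda_{\alpha'}-h)\big).
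\]
Only terms with $\lambda_\alpha\leq2E$ or $\lambda_{\alpha'}\leq2E$ contribute. Fix the index satisfying this bound and sum absolute values over the other two. By the Cauchy--Schwarz inequality and \eqref{e:ladder}, the result is at most $Ch^2E^{1/2}\sup|f'|$. On the other hand, the whole sum can be evaluated from the left column of \eqref{e:ladder}. We obtain
\begin{equation}\label{e:sum}
\Big|\sum_\alpha\big((\lambda_\alpha+dh)f(\lambda_\alpha)-\lambda_\alpha f(\lambda_\alpha-h)\big)\Big|\leq Ch^2\big(\sup|f|+E^{1/2}\sup|f'|\big)N(2E).
\end{equation}

\emph{Step 2: from fixed energy down to energy $h$.} Fix a smooth $0\leq g\leq1$ with $g=1$ on $(-\infty,\frac12]$ and $g=0$ on $[1,\infty)$. Put
\[
\gamma_h(E)=(h/E)^d\Tr g(\sH/E),\qquad c_g=\frac1{(d-1)!}\int_0^\infty g(x)x^{d-1}\,\dd x>0.
\]
Let $f(x)=(x-1)^2f_1(x)$ with $f_1$ a polynomial. Lemmas~\ref{l:mult}, \ref{l:rank} and~\ref{l:dens} give $(2\pi h)^d\Tr f(\sH)\to\beta_1\int f(p)$. In particular $\Tr(\sH-1)^2=O(h^{-d})$, so the limit extends to continuous $f_1$ by uniform approximation. For $E\leq E_0$, the set $\{p\leq E\}$ has volume $(2\pi E)^d/d!$. Hence $\gamma_h(E)\to\beta_1c_g$ for fixed $E\leq E_0$, and $\gamma_h$ is bounded on $[E_0/4,E_0]$ uniformly in $h$.

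Now take $f=g(\cdot/E)$ in \eqref{e:sum}. For $\lambda_\alpha\leq2E$ the summand is
\[
h\big(d\cdot f(\lambda_\alpha)+\lambda_\alpha f'(\lambda_\alpha)\big)+O(h^2/E).
\]
Since $N(2E)\leq\Tr g(\sH/4E)$, we get
\[
|\gamma_h'(E)|\leq ChE^{-2}\gamma_h(4E),\qquad h\leq E\leq E_0/4.
\]
For $A\geq1$, the variation of $\gamma_h$ on $[Ah,E_0/4]$ is thus at most $(C/A)\sup_{[Ah,E_0]}\gamma_h$. If $A\geq2C$, this bounds the supremum independently of $A$ and $h$. Consequently
\begin{equation}\label{e:micro}
\limsup_{h\to0}|\gamma_h(Ah)-\beta_1c_g|\leq C'/A.
\end{equation}

\emph{Step 3: the limiting spectrum.} By \eqref{e:micro}, the measures $\sum_\alpha\delta_{\lambda_\alpha/h}$ are locally bounded, uniformly in $h$. A subsequence converges to a locally finite, integer valued measure $\mathfrak m$ on $[0,\infty)$. Apply \eqref{e:sum} to $f(\cdot/h)$ with $f\in\mathcal C_c^\infty(\mathbb R)$, divide by $h$ and pass to the limit. This gives
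\[
(x+1)\,\mathfrak m\{x+1\}=(x+d)\,\mathfrak m\{x\},\qquad x\in\mathbb R.
\]
Taking $-1<x<0$ shows that $\mathfrak m$ has no mass in $(0,1)$. Hence
\[
\mathfrak m=\mathfrak m\{0\}\sum_{k\geq0}\binom{k+d-1}{k}\delta_k.
\]
Along the subsequence, $\gamma_h(Ah)\to A^{-d}\int g(x/A)\,\dd\mathfrak m(x)$. As $A\to\infty$, this tends to $\mathfrak m\{0\}c_g$. By \eqref{e:micro}, $\beta_1=\mathfrak m\{0\}$, which is an integer.
\end{proof}

\section{Proof of Theorem~\ref{t:4}}\label{s:ex}

For $m=0$, the manifolds below are torus invariant examples of the type introduced by Barrett \cite{Ba}; small eigenvalues of the Kohn Laplacian on such tori are discussed in \cite{HT}. To reach higher dimensions, we use them as fibers over an abelian variety.

Let $M=\mathbb C^{2m}/\mathbb Z[i]^{2m}$, and consider the Hermitian matrices
\[
Q_1=\begin{pmatrix}I_m&0\\0&-I_m\end{pmatrix},\qquad Q_2=\begin{pmatrix}0&I_m\\I_m&0\end{pmatrix}.
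\]
For $\eta\in\mathbb R^2\setminus0$, the matrix $\eta_1Q_1+\eta_2Q_2$ has eigenvalues $\pm|\eta|$, each of multiplicity $m$. By the Appell--Humbert theorem \cite[\S2]{Mu}, there are Hermitian holomorphic line bundles $F_1,F_2$ on $M$ whose curvatures are the constant forms $\pi Q_1,\pi Q_2$. Mumford's index theorem \cite[\S16]{Mu} says that a non-degenerate line bundle on $M$ has non-zero cohomology exactly in the degree equal to its number of negative eigenvalues. So for each $k\in\mathbb Z^2\setminus0$ there is a non-zero harmonic $(0,m)$ form $s_k$ with values in $F_1^{-k_1}\otimes F_2^{-k_2}$.

Let $Y\to M$ be the two-torus bundle of pairs of unit vectors in $F_1$ and $F_2$, with generators $\partial_1,\partial_2$. Let $\ol Z_1,\ldots,\ol Z_{2m}$ be the horizontal lifts of the fields $\partial/\partial\ol z_j$. They commute, because the curvatures are of type $(1,1)$. For $m\geq1$, this makes $Y$ a CR manifold of codimension two that satisfies Assumption~\ref{a:1}.

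Let $\gamma:\mathbb R/2\pi\mathbb Z\to\mathbb R^2$ be real analytic with $\det(\gamma,\gamma')>0$. On $X=Y\times\mathbb R/2\pi\mathbb Z$ put
\[
\ol Z_0=\partial_\theta+i\big(\gamma_1(\theta)\partial_1+\gamma_2(\theta)\partial_2\big),\qquad T^{0,1}X={\rm span}(\ol Z_0,\ldots,\ol Z_{2m}).
\]
The field $\ol Z_0$ commutes with $Z_j$ and $\ol Z_j$ for $j\geq1$. So this is a real analytic CR structure of hypersurface type, and its Levi form is block diagonal.

A characteristic covector is determined by its values $\eta=(\eta_1,\eta_2)$ on $\partial_1,\partial_2$, subject to $\langle\eta,\gamma(\theta)\rangle=0$. Since $[Z_0,\ol Z_0]=2i(\gamma_1'\partial_1+\gamma_2'\partial_2)$, the first block is $-\langle\eta,\gamma'(\theta)\rangle\neq0$. The second is a non-zero multiple of $\eta_1Q_1+\eta_2Q_2$. Hence the two halves of $\Sigma$ are $\Sigma_m$ and $\Sigma_{m+1}$.

Take the metric that makes the $Z_j$ orthonormal, and the product density, for which these fields are divergence free. Then $D=D'+D''$, where
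\[
D'=\sum_{j\geq1}(e_j\ol Z_j+e_j^*\ol Z_j^*),\qquad D''=e_0\ol Z_0+e_0^*\ol Z_0^*.
\]
These operators anticommute, so $\norm{Du}^2=\norm{D'u}^2+\norm{D''u}^2$.

We decompose into Fourier modes $\partial_j=ik_j$, $k\in\mathbb Z^2$. On each mode, $D$ is an elliptic operator over $M\times\mathbb R/2\pi\mathbb Z$. The operator $D'$ is the Dolbeault--Dirac operator of $F_1^{-k_1}\otimes F_2^{-k_2}$, and $\ol Z_0=\partial_\theta-\langle k,\gamma\rangle$. Put $f_k(\theta)=\int_0^\theta\langle k,\gamma\rangle$. The harmonic forms of mode $k$ are exactly the $2\pi$-periodic forms
\begin{equation}\label{e:harm}
e^{f_k}s+e^{-f_k}e_0s',
\end{equation}
with $s$ and $s'$ harmonic on $M$. Let $q\in\{m,m+1\}$.

\emph{The manifold $X_1$.} Take $\gamma=(\cos2\theta,\sin2\theta)$. Every $f_k$ has period $\pi$. Using the forms $s_k$ in \eqref{e:harm}, we see that $S^{(q)}$ has infinite rank. All harmonic forms are invariant under $\theta\mapsto\theta+\pi$, so $S^{(q)}e^{\pm i\theta}S^{(q)}=0$. If the range were closed, Theorem~\ref{t:1} would make the product of these two operators equal to $S^{(q)}$ modulo a compact operator. This is impossible.

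\emph{The manifold $X_2$.} Take $\gamma=(\cos\theta,\sin\theta)+\frac12(1,\sqrt2)$. Then $\det(\gamma,\gamma')\geq1-\sqrt3/2>0$. For $k\neq0$ we have $f_k(2\pi)=\pi(k_1+\sqrt2k_2)\neq0$, so no non-zero form \eqref{e:harm} is periodic. Only the mode $k=0$ contributes to the kernel, and $S^{(q)}$ is smoothing. By Lemmas~\ref{l:hodge} and~\ref{l:inj}, $\Pi^{(q)}$ is not smoothing. Lemma~\ref{l:closed} shows that the range is not closed.\qed

\medskip
Corollary~\ref{c:1} follows. In codimension at least two $\Sigma$ is connected, and in hypersurface type $\Sigma=\Sigma_{n_-}\cup\Sigma_{n_+}$. So Lemma~\ref{l:closed} gives closed range in all the cases asserted. When $|n_+-n_-|=1$, the manifold $X_1$ violates condition (a) of Theorem~\ref{t:3}.

\end{document}
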